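\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}\newcommand{\pd}{\partial}\newcommand{\ind}{\mathbf 1}
\newcommand{\aA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\dD}{\mathcal D}
\newcommand{\eE}{\mathcal E}\newcommand{\gG}{\mathcal G}\newcommand{\nN}{\mathcal N}
\newcommand{\zZ}{\mathcal Z}\newcommand{\bz}{\mathbf z}\newcommand{\bM}{\mathbf M}
\newcommand{\sd}{\mathsf d}\newcommand{\sn}{\mathsf n}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{The first exit problem of reaction-diffusion equations\\ for small L\'evy space-time white noise}
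\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dissipative reaction-diffusion equations in any space dimension, driven by regularly varying L\'evy space-time white noise of index $-\alpha$ and small intensity $\e$. The jumps of this noise are Dirac masses. Superlinear absorption limits the effect of a jump however large its mass is, so the single-jump mechanism known for function-valued noise breaks down. We prove that the solution leaves the full domain of attraction of a stable state at the end of a cluster of $k$ large jumps, where $k$ is the value of a deterministic control problem. Apart from an exceptional critical case, the exit time is asymptotically exponential and its mean is regularly varying in $\e$ with index $-\alpha k$. We identify the prefactor, the exit locus and the limiting Markov chain, without any Morse-Smale hypothesis. For a bistable equation on a torus of side $\ell$ we show that $k$ is of order $1$, $\ell^{d-1}$ (for $d\ge2$) or $\ell^d$, according as the initial well is shallower than, as deep as, or deeper than the other one. The exponent of the power law thus grows like the energy barrier.
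\end{abstract}

\noindent\textbf{Keywords:} first exit time; first exit locus; metastability; L\'evy white noise; regular variation; superlinear absorption; Arrhenius law.

\noindent\textbf{Mathematics Subject Classification:} 60H15; 60G51; 60G52; 60F10; 35K57.

\section{Introduction}

This article determines how and when the solution of
\begin{equation}\label{spde}
\pd_tX^\e=\Delta X^\e+f(X^\e)+\e\dot L
\end{equation}
leaves the domain of attraction of a stable state as $\e\to0$. Here $f(r)$ behaves like $-|r|^{p-1}r$ at infinity, and $\dot L$ is a heavy-tailed L\'evy noise which is white in time and in space.

For Gaussian white noise this is a classical problem of Freidlin-Wentzell theory \cite{FW}, treated in dimension one by Faris and Jona-Lasinio \cite{FJL}. The mean exit time is exponential in the energy barrier divided by $\e^2$. Its prefactor is also known, see \cite{BG,BD}.

For heavy-tailed noise a different picture emerged from the work of Imkeller and Pavlyukevich \cite{IP}. They split the noise at an $\e$-dependent jump size, showed that the small jumps are negligible, and concluded that a single large jump causes the exit. The exit time is then of order $\e^{-\alpha}$, whatever the depth of the well. This was extended to multiplicative noise in finite dimensions in \cite{Pa}, to the Chafee-Infante equation by Debussche, H\"ogele and Imkeller \cite{DHI}, and to general reaction terms and multiplicative noise by H\"ogele \cite{Ho}. The last two works concern noise with values in $H^1_0$ of an interval. They assume that the flow is Morse-Smale, that one jump can lead out of the domain, and that the limiting jump measure does not charge its boundary. Exits which need several jumps have been analysed in finite dimensions, for Weibull tails in \cite{IPW}, and for regularly varying noise with truncated increments by Wang and Rhee \cite{WR1,WR2}. The form of our exit rate is the one found in \cite{WR1,WR2}. Existence theory for equations with L\'evy white noise can be found in \cite{BHR,Ch}, but we know of no exit asymptotics for them.

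White noise changes the mechanism. A jump adds a Dirac mass $m\delta_y$ to the solution. The equation accepts such a datum exactly when $p<1+2/d$ \cite{BF}. For the pure power, as $m\to\infty$, the response converges to a very singular solution \cite{BPT}, which is finite at positive times and decays away from $y$. Hence the equation truncates the jumps by itself, and in a large domain a single jump may be unable to cause an exit.

We obtain two results. The first (Theorems \ref{time} and \ref{locus}, Corollary \ref{meta}) gives the exit time, the exit locus and the metastable limit, in every dimension and for periodic, Dirichlet or Neumann conditions. The exit is from the whole domain of attraction, and none of the three assumptions above is made. The exit rate is the $k$-th power of the tail of the L\'evy measure times an explicit constant, where $k$ is the least number of jumps that can trigger an exit. The second (Theorem \ref{arrh}) finds the order of $k$ on large tori. It is the order of the energy barrier, so that an Arrhenius law reappears, with $|\ln\e|$ in the role of the inverse temperature. Both results also hold for jumps with a fixed continuous local profile. In that case $p$ is arbitrary, which includes the cubic Allen-Cahn equation.

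We use the noise decomposition of \cite{IP}. The main new difficulty is that fewer than $k$ jumps with enormous masses are much more likely than $k$ jumps with moderate masses. The small jumps must therefore be controlled uniformly in the masses of the large ones. This is done by a one-sided $L^1$ estimate (Lemma \ref{uniform}). The order structure of the equation replaces the Morse-Smale property. For the surface law $k\asymp\ell^{d-1}$ we show that a thin slab of the new phase can be thickened over all scales at a summable cost.

The scope is limited in three ways. The noise is additive. In the critical case, which is exceptional by Proposition \ref{generic}, we only locate the exponent between $\alpha(k-1)$ and $\alpha k$. Finally, Theorem \ref{arrh} does not cover equally deep wells in dimension one.

Section \ref{s2} contains the setting, the results and examples. Section \ref{s3} deals with the small jumps. Section \ref{s4} analyses the clusters of large jumps and proves the exit theorems. Section \ref{s5} is devoted to the size of $k$. Three auxiliary proofs are given in the appendix.

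\section{The setting and the main results}\label{s2}

\paragraph{Notation:} Let $O$ be the torus $\TT^d_\ell=(\RR/\ell\ZZ)^d$, or a bounded connected smooth domain in $\RR^d$ with Dirichlet or Neumann conditions. We write $(P_t)$ for the heat semigroup and $\|\cdot\|$ for the norm of $L^1=L^1(O)$. Closures and boundaries refer to $L^1$. Let $E=C^1(\bar O)$, with zero boundary values in the Dirichlet case. We write $w<w'$ if $w\le w'$ and $w\ne w'$, and $w\ll w'$ if $w'-w$ is interior to the positive cone of $E$. The constants $c,C>0$ may change from line to line.

\subsection{The deterministic equation}

We consider $\pd_tu=\Delta u+f(u)$, where $f(u)$ stands for $f(x,u(t,x))$. An equilibrium $e$ is called \emph{stable} or \emph{unstable} if the principal eigenvalue of $\Delta+\pd_rf(e)$ is negative or positive, respectively.
\begin{itemize}
\item[(D.1)] \emph{$f\in C^1(\bar O\times\RR)$, and for some $p>1$ the function $|r|^{1-p}\pd_rf(x,r)$ converges to negative constants as $r\to\pm\infty$, uniformly in $x$.}
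\item[(D.2)] \emph{$\phi$ is a stable equilibrium, and it is not the only equilibrium.}
\end{itemize}
The equation generates a semiflow $(S_t)$ on $L^1$. We use the following standard consequences of the maximum principle, parabolic regularity and the gradient structure (cf.\ \cite{BF,Sm}). For some $K\ge0$ and all $t>0$,
\begin{equation}\label{flow}
\|S_tw-S_tw'\|\le e^{Kt}\|w-w'\|,\qquad |S_tw|\le C(1+t^{-1/(p-1)}).
\end{equation}
The map $S_t:L^1\to E$ is continuous with relatively compact range, and $w<w'$ implies $S_tw\ll S_tw'$. Every orbit approaches the set of equilibria. The domain of attraction
\[
\dD=\{w\in L^1: S_tw\to\phi\}
\]
is open and order convex. The convergence to $\phi$ is uniform on compact subsets of $\dD$ and on a ball around $\phi$.

\subsection{The perturbed equation}

Let $N$ be a Poisson random measure on $(0,\infty)\times O\times\RR$ with intensity $dt\,dy\,\nu(dz)$, where $\nu$ is a L\'evy measure. Let $\hat N$ be $N$ compensated on $\{|z|\le1\}$. The noise in \eqref{spde} is $\dot L\,dt=\iint z\varrho_y\,\hat N(dt,dy,dz)$, with profiles $\varrho_y$ as follows.
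\begin{itemize}
\item[(S.1)] \emph{One of two cases holds.}

(W) \emph{White noise: $\varrho_y=\delta_y$, and $\int_{|z|\le1}|z|^q\nu(dz)<\infty$ for some $q$ with $p\le q<1+2/d$.}

(C) \emph{Local profile: $\varrho_y=\varrho(\cdot-y)$, restricted to $O$ or periodized, where $\varrho$ is a continuous probability density with compact support and $\varrho(0)>0$. Here we put $q=p\vee2$.}
\item[(S.2)] \emph{$H(r)=\nu(|z|>r)$ is regularly varying at infinity with index $-\alpha<0$, and $\nu(\pm z>r)/H(r)\to c_\pm>0$.}
\end{itemize}
We set $h_\e=H(1/\e)$ and $\mu(dm)=\alpha(c_+\ind_{m>0}+c_-\ind_{m<0})|m|^{-1-\alpha}dm$.

At a jump time the solution need not be a function. To say whether it lies in $\dD$, we switch the noise off. Let $X^{[s]}$ be the solution of \eqref{spde} with the noise restricted to $[0,s]$, and put
\[
Y^\e(s)=X^{[s]}(s+1).
\]

\begin{prop}\label{wp}
For every initial value $u_0\in L^1$, equation \eqref{spde} has a unique mild solution in $L^p_{loc}([0,\infty)\times\bar O)$. For each fixed $s$ we have almost surely $X^\e(s)\in L^1$ and $Y^\e(s)=S_1X^\e(s)$. The solution is Markov, and $Y^\e$ is c\`adl\`ag in $L^1$.
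\end{prop}

Since $S_1^{-1}\dD=\dD$, the \emph{first exit time from the domain of attraction} is
\[
\tau_\e=\inf\{s\ge0: Y^\e(s)\notin\dD\}.
\]

\subsection{The control problem and the main results}

A \emph{kick} $(t_i,y_i,m_i)$ is the source term $m_i\,\delta_{t_i}\otimes\varrho_{y_i}$. Let $\zZ_n$ be the set of configurations $\bz$ of $n$ kicks with $0=t_1\le\dots\le t_n$ whose masses are all positive or all negative. We equip it with the measure
\[
\bM_n(d\bz)=dt_2\cdots dt_n\prod_{i=1}^n dy_i\,\mu(dm_i).
\]
Let $u^\bz$ be the solution of the deterministic equation which equals $\phi$ for $t<0$ and receives the kicks $\bz$. Define
\[
\Gamma(\bz)=u^\bz(t_n+1),\qquad \aA_n=\{\bz\in\zZ_n:\Gamma(\bz)\notin\bar\dD\},
\]
\[
k=\min\{n\ge 1:\aA_n\ne\emptyset\},\qquad k_*=\min\{n\ge1:\overline{\Gamma(\zZ_n)}\not\subseteq\dD\}.
\]
Thus $k$ kicks are needed to cross the boundary of $\dD$, and $k_*$ kicks to come arbitrarily close to it. Lemma \ref{geom} shows that $k<\infty$ and $k_*\in\{k-1,k\}$. We call $\phi$ \emph{critical} if $k_*=k-1$. This cannot happen when $k=1$, and it is exceptional in general.

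\begin{prop}\label{generic}
Let $-\theta_0$ be the principal eigenvalue at $\phi$. Then $\phi$ is critical for at most $k-1$ of the nonlinearities $f(x,r)+\theta(r-\phi(x))$, $0\le\theta<\theta_0$.
\end{prop}

\paragraph{The exit time:}
\begin{thm}\label{time}
Assume (D.1), (D.2), (S.1), (S.2), and let $u_0\in\dD$.
\begin{enumerate}
\item[(i)] If $\phi$ is not critical, then $\Lambda=\bM_k(\aA_k)$ is positive and finite, and $\Lambda h_\e^k\tau_\e$ converges to the law $\mathrm{EXP}(1)$, together with all moments. In particular
\[
\EE[\tau_\e]=\frac{1+o(1)}{\Lambda\,H(1/\e)^k}.
\]
\item[(ii)] In every case, $h_\e^{k-1}\tau_\e\to\infty$ in probability and $\limsup_{\e\to0}h_\e^k\,\EE[\tau_\e]<\infty$.
\end{enumerate}
\end{thm}

\paragraph{The exit locus:}
\begin{thm}\label{locus}
In the situation of Theorem \ref{time}(i), the pair $(\Lambda h_\e^k\tau_\e,Y^\e(\tau_\e))$ converges in law in $\RR\times L^1$ to $(\mathfrak s,\Gamma(\bz))$. Here $\mathfrak s$ is $\mathrm{EXP}(1)$-distributed, and $\bz$ is independent of $\mathfrak s$ with law $\bM_k(\cdot\cap\aA_k)/\Lambda$.
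\end{thm}

\paragraph{Metastability:} Here we need one more hypothesis. It allows continua of equilibria.
\begin{itemize}
\item[(D.3)] \emph{Every equilibrium is stable or unstable.}
\end{itemize}
There are then finitely many stable states $\phi^\iota$ (Lemma \ref{hirsch}). We mark the objects attached to $\phi^\iota$ with the index $\iota$.

\begin{cor}\label{meta}
Assume in addition (D.3), and put $n=\min_\iota k_*^\iota$. For $u_0\in\dD^\iota$ the process $(X^\e(t/h_\e^n))_{t>0}$ converges, in the sense of finite-dimensional distributions in $L^1$, to the Markov chain on the stable states which starts in $\phi^\iota$ and has the rates
\[
q_{\iota\kappa}=\bM_n\{\bz:\Gamma^\iota(\bz)\in\dD^\kappa\}<\infty,\qquad \kappa\neq\iota.
\]
The state $\phi^\iota$ is absorbing if and only if $k^\iota>n$.
\end{cor}

\paragraph{The size of the exponent:}
\begin{thm}\label{arrh}
Let $O=\TT_\ell^d$ with $\ell\ge1$, and assume (D.1) and (S.1). Suppose that $f=f(r)$ has exactly three zeros $0<b<1$, all simple. Let $\phi=0$ and $I=\int_0^1f(r)\,dr$. Then, with constants independent of $\ell$,
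\[
k\asymp\begin{cases}1&\text{if }I>0,\\ \ell^{d-1}&\text{if }I=0\text{ and }d\ge2,\\ \ell^d&\text{if }I<0.\end{cases}
\]
\end{thm}

By Theorem \ref{time}(ii), all limit points of $\ln\EE[\tau_\e]/|\ln\e|$ lie in $[\alpha(k-1),\alpha k]$. So Theorem \ref{arrh} describes the exit time whether or not $\phi$ is critical.

\subsection{Examples}

\paragraph{A double well with stable white noise:} Let $f(r)=r-|r|^{p-1}r$ with $1<p<1+2/d$, and $\nu(dz)=|z|^{-1-\alpha}dz$ with $0<\alpha<2\wedge(1+2/d)$. Theorem \ref{arrh} applies after an affine change of $r$. For $d\ge2$, large $\ell$ and $\e\le\e_0(\ell)$, the exit time from either well satisfies
\[
\e^{-c\ell^{d-1}}\le\EE[\tau_\e]\le\e^{-C\ell^{d-1}}.
\]
If a small nonzero constant is added to $f$, then in every dimension the exponent of the deeper well is of order $\ell^d$, while that of the other well stays bounded.

\paragraph{The cubic equation with local jumps:} In case (C) the same statements hold for $f(r)=r-r^3$, for every $\alpha\in(0,2)$. Theorems \ref{time} and \ref{locus} also cover the Chafee-Infante equation $f(r)=a(r-r^3)$ on $(0,1)$ with Dirichlet conditions, for all $a>\pi^2$. This includes the bifurcation values, at which the flow is not Morse-Smale.

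\section{The deviations caused by the small jumps}\label{s3}

In Sections \ref{s3} and \ref{s4} we subtract $\phi$ from the solution and replace $f$ by $f(x,\phi(x)+r)-f(x,\phi(x))$. So $\phi=0$ and $f(x,0)=0$. Every statement about positive kicks and positive parts has a mirror image under $r\mapsto-r$, which we use freely.

\subsection{The pathwise equation}

Hypothesis (D.1) gives
\begin{align}
f(r+a)-f(r)&\le Ka-ca^p,&& a\ge0,\label{f1}\\
|f(r+a)-f(r)|&\le C|a|(1+|r|+|a|)^{p-1},&& a\in\RR.\label{f2}
\end{align}
We use Kato's inequality in the following form. If $\pd_t\vartheta=\Delta\vartheta+F+\mathsf m$ in the mild sense, with $F$ integrable and $\mathsf m$ a finite sum of kicks, then for $t$ not a kick time
\begin{equation}\label{kato}
\|\vartheta(t)_+\|\le\|\vartheta(0)_+\|+\mathsf m_+([0,t]\times O)+\int_0^t\!\!\int_{\{\vartheta>0\}}F\,dx\,ds.
\end{equation}
Let $g_t(x,y)=e^{-t}(P_t\varrho_y)(x)\ind_{t>0}$. Put $\chi=d/2$ in case (W) and $\chi=0$ in case (C). Then
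\begin{equation}\label{kernel}
\int g_t\,dx+\int g_t\,dy\le Ce^{-t},\qquad g_t\le Ce^{-t}(1+t^{-\chi}),\qquad \chi(q-1)<1.
\end{equation}
For a function $\Psi$ of $(t,x)$ put $\tn\Psi=\sup_{t\ge0}\|\Psi\|_{L^p([t,t+1]\times O)}$. For a locally finite family of kicks consider
\begin{equation}\label{v}
\pd_tv=\Delta v+f(v+\Psi)+\Psi+\sum_im_i\,\delta_{t_i}\otimes\varrho_{y_i},\qquad v(0-)=v_0.
\end{equation}

\begin{lem}\label{path}
For $v_0\in L^1$ and $\Psi\in L^p_{loc}$, equation \eqref{v} has a unique mild solution $v\in L^p_{loc}$. It is $L^1$-continuous away from the kick times and has left limits. Moreover:
\begin{enumerate}
\item[(a)] $v$ is nondecreasing in $v_0$ and in each $m_i$.
\item[(b)] Changing $v_0$ by $w$ and the masses by $a_i$ changes $v(t)$ by at most $e^{Kt}(\|w\|+\sum|a_i|)$ in $L^1$.
\item[(c)] For a fixed number of kicks, all before time $t$, the value $v(t)\in L^1$ is jointly continuous in $t$, $v_0$, $\Psi\in L^p_{loc}$ and the kicks. Without kicks it is uniformly continuous in $(v_0,\Psi)$ on bounded sets.
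\end{enumerate}
\end{lem}
The proof is in Appendix \ref{a1}.

\subsection{The stochastic convolution}

Fix $\gamma\in(0,1)$ and let $\e\le1$. An atom $(t,y,z)$ of $N$ is a \emph{large jump} if $\e|z|>\e^\gamma$. We regard it as the kick $(t,y,\e z)$. The remaining noise up to time $s$ produces
\[
\Psi^{[s]}(t,x)=\int_{(0,s]}\int_O\int_{\e|z|\le\e^\gamma}g_{t-r}(x,y)\,\e z\,\hat N(dr,dy,dz),\qquad \Psi^\e(t)=\Psi^{[t]}(t).
\]

\begin{prop}\label{small}
The process $s\mapsto\Psi^{[s]}$ is c\`adl\`ag in $L^p_{loc}$. There are numbers $\eta_\e\to0$ such that for every $j$
\[
\PP\Big(\sup_{s\le\e^{-j}}\tn{\Psi^{[s]}}>\eta_\e\Big)=o(\e^j).
\]
In addition, $\sup_t\EE\|\Psi^\e(t)\|\to0$.
\end{prop}

\begin{proof}
Let $B=L^q([0,\infty)\times O,e^tdt\,dx)$ and $M_s=\Psi^{[s]}$ for $s\le1$. By \eqref{kernel}, the functions $g_{\cdot-r}(\cdot,y)$, $r\le1$, are bounded in $B$. So the jumps of $M$ have norm at most $C\e^\gamma$.

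For deterministic $F$, the compensated Poisson integral of $F$ has $q$-th absolute moment at most $C\int|F|^q+C\ind_{q>2}(\int F^2)^{q/2}$, the integrals being taken with respect to the intensity \cite{MR}. We apply this for each $(t,x)$, and then use \eqref{kernel} and Doob's inequality. This shows that the part of $M$ with $|z|\le1$ is a c\`adl\`ag martingale in $B$ whose supremum has mean at most $C\e$. With $\kappa=(\alpha\wedge1)/2$, the total variation of the other part has mean at most
\[
C\int_{1<|z|\le1/\e}\e|z|\,\nu(dz)\le C\e^\kappa\int_{|z|>1}|z|^\kappa\nu(dz)\le C\e^\kappa.
\]
The same two estimates at a fixed time give $\EE\|\Psi^\e(t)\|\le C\e^\kappa$.

Hence, for each $s\le 1$, the probability that $\sup_{s\le s'\le1}\|M_{s'}-M_s\|_B$ exceeds $\e^{\kappa/2}$ is at most $C\e^{\kappa/2}$. Since $M$ has independent increments, we may stop it at the successive times at which it has moved by more than $\e^{\kappa/2}$, as in \cite{HJ}. This yields
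\[
\PP\Big(\sup_{s\le1}\|M_s\|_B>i(\e^{\kappa/2}+C\e^\gamma)\Big)\le(C\e^{\kappa/2})^i,\qquad i\ge1.
\]
For $i=\lceil|\ln\e|\rceil$ the level tends to $0$, and the probability decays faster than any power of $\e$.

The noise in $(n,n+1]$ gives a time-shifted copy $M^n$ of $M$. Because of the weight $e^t$, its contribution to the $L^q$ norm of $\Psi^{[s]}$ on $[t,t+1]\times O$ is at most $e^{-(t-n)/q}\sup\|M^n\|_B$, and it vanishes for $n\ge t+1$. Thus $\tn{\Psi^{[s]}}\le C\max_{n\le s}\sup\|M^n\|_B$. A union bound concludes the proof.
\end{proof}

For $t>s$ the function $\Psi^{[s]}$ solves $\pd_t\Psi=\Delta\Psi-\Psi$. Therefore
\begin{equation}\label{after}
\|\Psi^{[s]}(t)\|\le Ce^{-(t-s)}\tn{\Psi^{[s]}},\qquad t\ge s+1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{wp}]
By the stochastic Fubini theorem, $X$ is a mild solution of \eqref{spde} if and only if $v=X-\Psi^\e$ solves \eqref{v} with $\Psi=\Psi^\e$, $v_0=u_0$ and the large jumps as kicks. Likewise
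\[
X^{[s]}=v^{[s]}+\Psi^{[s]},
\]
where $v^{[s]}$ solves \eqref{v} with $\Psi^{[s]}$ and the large jumps up to time $s$. Lemma \ref{path} and Proposition \ref{small} give existence, uniqueness, $X^\e(s)\in L^1$, and the c\`adl\`ag property of $Y^\e$. Uniqueness gives $Y^\e(s)=S_1X^\e(s)$ and, by the independence of the increments of the noise, the Markov property.
\end{proof}

\subsection{An estimate which is uniform in the masses}

The continuity in Lemma \ref{path}(c) degenerates for large masses. To obtain a uniform bound we compare with a slightly enlarged solution, a device familiar from the uniqueness theory of large solutions \cite{LN}.

\begin{lem}\label{uniform}
For $T\ge1$ and $\delta>0$ there is $\eta>0$ with the following property. Let $v$ solve \eqref{v} with arbitrary $v_0$, arbitrary positive kicks and $\tn\Psi\le\eta$. Let $u$ solve \eqref{v} with initial value $(v_0)_+$, the same kicks and $\Psi=0$. Then
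\[
\|(v(t)-u(t))_+\|\le\delta
\]
for all $t\in[1,T]$ such that no kick occurs in $(t-1,t]$.
\end{lem}

\begin{proof}
By (D.1) we have $r\pd_rf(r)-f(r)\le C-cr^p$ for $r\ge0$. Let $\sigma\in(0,1]$. Integrating the derivative of $\lambda\mapsto f(\lambda r)/\lambda$ over $[1,1+\sigma]$ gives
\[
f((1+\sigma)r)-(1+\sigma)f(r)\le\sigma(C-cr^p).
\]
With \eqref{f2} and Young's inequality we deduce
\[
f((1+\sigma)r+a)+a-(1+\sigma)f(r)\le C\sigma+C_\sigma|a|^p,\qquad r\ge0,\ a\in\RR.
\]
Now $u\ge0$, and $\vartheta=v-(1+\sigma)u$ has a nonpositive initial value and negative kicks. On $\{\vartheta>0\}$, the last display and \eqref{f1} give
\[
f(v+\Psi)+\Psi-(1+\sigma)f(u)\le K\vartheta+C\sigma+C_\sigma|\Psi|^p.
\]
By \eqref{kato} and Gronwall's lemma, $\|\vartheta(t)_+\|\le CTe^{KT}(\sigma+C_\sigma\eta^p)$. Finally $v-u=\vartheta+\sigma u$, and $u(t)\le C$ by \eqref{flow}, whatever the masses are. We choose first $\sigma$ and then $\eta$.
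\end{proof}

Fix $\eta_0>0$ such that $S_tw\to0$ uniformly for $\|w\|\le3\eta_0$. We say that $v$ is \emph{trapped from above} at time $t$ if $\|v(t)_+\|\le\eta_0$. It is \emph{trapped} if this holds for both $v$ and $-v$.

\begin{lem}\label{relax}
For $\delta\in(0,\eta_0]$ there are $T,\eta>0$ such that the following holds whenever $\tn\Psi\le\eta$. If $v$ is trapped from above at time $s$, if $t\ge s+T$, and if there is no kick in $[s,t]$, then $\|v(t)_+\|\le\delta$.
\end{lem}

\begin{proof}
Choose $T\ge1$ with $\|S_tw\|\le\delta/2$ for $\|w\|\le\eta_0$ and $t\ge T$. Divide $[s,t]$ into intervals with lengths in $[T,2T]$. On each of them in turn, apply Lemma \ref{uniform} with $2T$ and $\delta/2$.
\end{proof}

\section{The cluster structure of the large jumps}\label{s4}

\subsection{The geometry of the domain of attraction}

\begin{lem}\label{seed}
Let $Q\subseteq O$ be compact and $M>0$. There are $m,r_0>0$ and $t_0\in(0,1]$ such that, for each $y\in Q$, the solution started from $0$ with the single kick $(0,y,m)$ satisfies $u(t_0)\ge M$ on $B_{r_0}(y)$. In the setting of Theorem \ref{arrh} these constants do not depend on $\ell$.
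\end{lem}

\begin{proof}
For $t\le1$ we have $0\le u\le e^{Kt}mP_t\varrho_y\le Cmt^{-\chi}$ and $f(u)\ge-C(1+u^{p-1})u$. Since $\chi(p-1)<1$, comparison gives $u(t)\ge\frac m2P_t\varrho_y$ for $t\le t(m)$. Moreover $(P_t\varrho_y)(y)\ge c$ for small $t$, uniformly on $Q$. We take $m=4M/c$, then $t_0$ small, and then $r_0$ by continuity. On the torus the heat kernel dominates that of $\RR^d$, which gives the uniformity in $\ell$.
\end{proof}

\begin{lem}\label{geom}
\begin{enumerate}
\item[(i)] If $w^-<w<w^+$ and $w^\pm\in\bar\dD$, then $w\in\dD$. In particular, $0\le w<w^+\in\bar\dD$ implies $w\in\dD$.
\item[(ii)] $\bM_n\{\Gamma\in\pd\dD\}=0$ for every $n$.
\item[(iii)] If $w\notin\dD$, then one kick at time $1$ moves the solution started from $w$ out of $\bar\dD$ at time $2$. If $w\ge0$, the kick can be taken positive.
\item[(iv)] $k_*\le k\le k_*+1<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
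(i) We have $S_1w^-\ll S_1w\ll S_1w^+$. As $S_1:L^1\to E$ is continuous, these inequalities persist when $w^\pm$ are replaced by nearby points of $\dD$. Order convexity gives $S_1w\in\dD$. For the second claim take for $w^-$ a small negative constant.

(ii) Fix all coordinates of $\bz$ except $m_n$. Then $\Gamma(\bz)$ is strictly increasing in $m_n$ and has the sign of the masses. By (i), at most one value of $m_n$ gives a point of $\pd\dD$. We conclude by Fubini's theorem.

(iii) Kicks of masses $\pm1$ lead to states $w^-<S_2w<w^+$, and $S_2w\notin\dD$. Apply (i).

(iv) Let $e\neq0$ be an equilibrium. By order convexity, $e\vee0$ or $e\wedge 0$ lies outside $\dD$, say the former. By (i), a large constant $M$ lies outside $\bar\dD$. Hence so does $M\ind_Q$ for a large compact $Q\subseteq O$. By Lemma \ref{seed} and comparison, finitely many simultaneous kicks give $u(t_0)\ge M\ind_Q$. So $k_*<\infty$. Clearly $k_*\le k$.

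Now take $\bz_j\in\zZ_{k_*}$, say with positive masses, such that $\Gamma(\bz_j)\to w\notin\dD$. By (iii) and Lemma \ref{path}(b), for large $j$ one more positive kick turns $\bz_j$ into an element of $\aA_{k_*+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Let $\theta<\theta'$, and mark the objects for $\theta'$ with a prime. It suffices to show $k'\le k_*$, since then the positive integer $k$ is nonincreasing in $\theta$ and drops after each critical value.

Take $\bz_j\in\zZ_{k_*}$, say positive, with $\Gamma(\bz_j)\to w\notin\dD$. By compactness we may assume that the states half a time unit after the last kick converge to some $w_0>0$. Then $S_{1/2}w_0=w$. By comparison, $\Gamma'(\bz_j)$ is bounded below by a sequence which converges in $E$ to $S'_{1/2}w_0$, and $S'_{1/2}w_0\gg w$. So $\Gamma'(\bz_j)>w$ for large $j$. Also $w\notin\dD'$, because $S_t'w\ge S_tw\ge0$. Lemma \ref{geom}(i) now gives $\bz_j\in\aA'_{k_*}$.
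\end{proof}

\subsection{Harmless clusters}

The \emph{shape} of a finite set of kicks is obtained by shifting its first time to $0$. For $T_*,\delta_*>0$ let
\[
\nN=\{\bz\in\zZ_{k_*}:\ t_{i+1}-t_i\le T_*\text{ and }|m_i|>\delta_*\text{ for all }i\}.
\]
This set has finite measure $\bM_{k_*}$.

\begin{prop}\label{harmless}
There are $T_*,\delta_*,T,\eta>0$ with the following property. Let $\tn\Psi\le\eta$ and let $v$ be trapped at time $s$. Suppose that there are at most $k_*$ kicks after $s$, of arbitrary signs and masses, that they lie in $[s+T,s']$, and that their shape is not in $\nN$. Then $v$ is trapped at all times $t\ge s'+T$.
\end{prop}

\begin{proof}
By symmetry it suffices to show that $v$ is trapped from above. By Lemma \ref{path}(a) we may delete the negative kicks. The remaining shape is still not in $\nN$. We prove the claim for at most $j$ positive kicks, with constants $T_j,\eta_j$, by induction on $j\le k_*$. Lemma \ref{relax} is the case $j=0$. We put $T_*=2T_{k_*-1}$.

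Consider $j$ kicks at times $t_1\le\dots\le t_j$. If two consecutive times differ by more than $2T_{j-1}$, we apply the induction hypothesis to the kicks before this gap, and then to those after it. So we may assume $t_j-t_1\le2jT_{j-1}$.

We claim that there is $T'\ge1$, independent of the kicks, such that the unperturbed solution started from $0$ with these kicks has norm at most $\eta_0/2$ at time $t_j+T'$. For $j<k_*$ this holds because $\overline{\Gamma(\zZ_j)}$ is a compact subset of $\dD$. For $j=k_*$, some mass is at most $\delta_*$. If we remove that kick, the norm is at most $\eta_0/4$ for $T'$ large, by the previous case. By Lemma \ref{path}(b), restoring the kick adds at most $\eta_0/4$, provided $\delta_*$ is small.

By Lemma \ref{relax}, $\|v(t_1-)_+\|$ is as small as we wish if $T_j$ is large and $\eta_j$ is small. We apply Lemma \ref{uniform} and Lemma \ref{path}(b) on the interval $[t_1,t_j+T']$, whose length is bounded. They show that $v$ is trapped from above at time $t_j+T'$. Lemma \ref{relax} completes the induction.
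\end{proof}

We fix $\nN$ with these constants. Taking $\Psi=0$ shows that $\Gamma\in\dD$ on $\zZ_{k_*}\setminus\nN$. In particular $\aA_{k_*}\subseteq\nN$. The set $\aA_{k_*}$ is open, and $\bM_{k_*}$ has full support. Hence
\begin{equation}\label{finite}
\bM_{k_*}(\aA_{k_*})<\infty,\quad\text{and this number is positive if and only if }k_*=k.
\end{equation}

\subsection{The Poisson limit of the clusters}

From now on $n=k_*$, $\gamma=1/(n+2)$ and $T_\e=|\ln\e|$. A \emph{cluster} is a maximal run of large jumps in which consecutive times differ by at most $T_\e$.

\begin{lem}\label{poisson}
Fix $t>0$. With probability tending to $1$, no large jump occurs before $T_\e$, and no cluster starting before $t/h_\e^n$ has more than $n$ elements. Moreover, record each cluster with shape in $\nN$ by its starting time multiplied by $h_\e^n$ and by its shape. This point process converges in law to a Poisson process on $[0,\infty)\times\nN$ with intensity $dt\otimes\bM_n$.
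\end{lem}

\begin{proof}
Large jumps arrive at the rate $\beta_\e=|O|H(\e^{\gamma-1})=\e^{\alpha(1-\gamma)+o(1)}$. Thus $\beta_\e T_\e\to0$ and $\beta_\e/h_\e^n\to\infty$. Since $(n+1)(1-\gamma)>n$, we also have $\beta_\e^{n+1}T_\e^n=o(h_\e^n)$.

The shapes of successive clusters are i.i.d. The times between their starts are i.i.d.\ with mean $(1+o(1))/\beta_\e$ and variance $O(\beta_\e^{-2})$. So the number of clusters starting before $t/h_\e^n$ is $(1+o(1))t\beta_\e/h_\e^n$ in probability. A given cluster has more than $n$ elements with probability at most $(\beta_\e T_\e)^n$. This proves the first claim.

Let $\nu_\e$ be the image of $\nu$ under $z\mapsto\e z$. For small $\e$, the law of the shape of a cluster, restricted to $\nN$, is
\[
\beta_\e^{-1}e^{-\beta_\e(t_n+T_\e)}\,dt_2\cdots dt_n\prod_{i=1}^n dy_i\,\nu_\e(dm_i).
\]
By (S.2), $\nu_\e/h_\e\to\mu$ weakly on $\{|m|>\delta_*\}$. So this law, multiplied by $\beta_\e/h_\e^n$, converges weakly to $\bM_n$ on $\nN$. The Poisson limit theorem for i.i.d.\ arrays gives the second claim.
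\end{proof}

\subsection{Proof of Theorems \ref{time} and \ref{locus}}

\paragraph{Step 1: A good event.} Fix $t,\delta>0$. The sets $\{\Gamma\in\dD\}$ and $\aA_n$ are open, and by Lemma \ref{geom}(ii) they cover $\zZ_n$ up to a null set. Choose compact $\bM_n$-continuity sets $\cC_0\subseteq\nN\cap\{\Gamma\in\dD\}$ and $\cC_1\subseteq\aA_n$ with
\[
\bM_n(\nN\setminus(\cC_0\cup\cC_1))<\delta.
\]
Consider the event on which the following three statements hold.
\begin{itemize}
\item $\tn{\Psi^{[s]}}\le\eta_\e$ for all $s\le2t/h_\e^n$.
\item The first claim of Lemma \ref{poisson} holds.
\item Every cluster which starts before $t/h_\e^n$ and has its shape in $\nN$ has its shape in $\cC_0\cup\cC_1$.
\end{itemize}
Its probability is at least $1-t\delta-o(1)$. We work on this event, with the clusters that start before $t/h_\e^n$. All terms $o(1)$ in Step 2 are deterministic.

\paragraph{Step 2: The exit mechanism.} Fix $s$ and let $v=v^{[s]}$. Its kicks form complete clusters, followed possibly by a proper initial part of one more cluster. Such a part has fewer than $n$ elements, so its shape is not in $\nN$.

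Since $u_0\in\dD$, Lemma \ref{path}(c) shows that $v$ is trapped at some fixed time. By Lemma \ref{relax}, it is trapped $T_\e/2$ time units before the first cluster. Suppose now that $v$ is trapped $T_\e/2$ time units before some cluster, or initial part, with times $t_1\le\dots\le t_j$. Then $\|v(t_1-)\|=o(1)$ by Lemma \ref{relax}. There are two cases.

If the shape is not in $\nN$, Proposition \ref{harmless} shows that $v$ is trapped from time $t_j+T$ until the next kick.

If the shape $\bz$ is in $\cC_0\cup\cC_1$, Lemma \ref{path}(c) and compactness give
\begin{equation}\label{close}
\|v(t_n+1)-\Gamma(\bz)\|=o(1).
\end{equation}
For $\bz\in\cC_0$ we use that $\Gamma(\cC_0)$ is a compact subset of $\dD$. By Lemmas \ref{path}(c) and \ref{relax}, $v$ is again trapped from a bounded time after $t_n$ until the next kick.

So, unless the shape lies in $\cC_1$, the assumption reproduces itself for the next cluster. Let $\tau'$ be the time of the last jump of the first cluster with shape in $\cC_1$, and let $\bz$ be this shape. For $s<\tau'$ the induction shows that $v^{[s]}$ is trapped at all large times. By \eqref{after}, $\|X^{[s]}\|\le3\eta_0$ eventually, and hence $Y^\e(s)\in\dD$. If there is no such cluster, this holds for all $s\le t/h_\e^n$. For $s=\tau'$, \eqref{close} and \eqref{after} give
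\[
\|Y^\e(\tau')-\Gamma(\bz)\|=o(1).
\]
As $\Gamma(\cC_1)$ is compact and disjoint from $\bar\dD$, we conclude that $\tau_\e=\tau'$ for small $\e$.

\paragraph{Step 3: Convergence in law.} We apply Lemma \ref{poisson} and let first $\e\to0$, then $\delta\to0$, then $t\to\infty$. If $k_*=k$, then \eqref{finite} gives $0<\Lambda<\infty$. We obtain Theorem \ref{locus}, and with it the convergence in law in Theorem \ref{time}(i). If $k_*=k-1$, then $\aA_n$ is empty, and we obtain $h_\e^{k-1}\tau_\e\to\infty$ in probability.

\paragraph{Step 4: Moments.} We show that there are $T',c>0$ such that for small $\e$
\begin{equation}\label{minor}
\inf_{u_0\in L^1}\PP(\tau_\e\le T')\ge ch_\e^k.
\end{equation}
By the Markov property at the multiples of $T'$, this gives $\PP(h_\e^k\tau_\e>t)\le Ce^{-ct}$, and the remaining assertions of Theorem \ref{time} follow.

Let $\mathcal K$ be the compact set $\overline{S_1L^1}$. Suppose that there is no large jump in $[0,2]$ and that $\tn{\Psi^{[2]}}\le\eta_\e$. This event has probability tending to $1$. On it, Lemma \ref{uniform} and \eqref{flow} give $\|v(1)\|\le C$. By Lemma \ref{path}(c), $v(2)$ is then within $o(1)$ of $\mathcal K$, uniformly in $u_0$.

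For each $w\in\mathcal K$ there are at most $k$ kicks, at distinct times after $2$, which move the unperturbed solution with value $w$ at time $2$ out of $\bar\dD$, one time unit after the last kick. Indeed, if $w\notin\dD$ we use Lemma \ref{geom}(iii). If $w\in\dD$ we wait until the solution is close to $0$ and use a configuration from the open set $\aA_k$. By Lemma \ref{path}(c) and \eqref{after}, an exit is also produced by all configurations in an open set $\cC_w$, for all values $v(2)$ in a neighbourhood $U_w$ of $w$, provided $\tn{\Psi^{[s]}}$ is small at the time $s$ of the last kick.

Cover $\mathcal K$ by finitely many $U_w$, and let $T'$ exceed all kick times in the corresponding sets $\cC_w$. By (S.2), the large jumps in $(2,T']$ form a configuration in a given one of these sets with probability at least $ch_\e^k$. They are independent of the noise up to time $2$. By Proposition \ref{small}, the smallness of $\Psi^{[s]}$ fails with probability $o(h_\e^k)$. This proves \eqref{minor}.\qed

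\subsection{Proof of Corollary \ref{meta}}

We use a version of the generic convergence theorem of Hirsch \cite{Hi}. Its proof is in Appendix \ref{a2}.

\begin{lem}\label{hirsch}
Under (D.3) there are finitely many stable states, and every totally ordered subset of $L^1\setminus\bigcup_\kappa\dD^\kappa$ is finite.
\end{lem}

Let $n=\min_\iota k_*^\iota$. We choose $\nN\subseteq\zZ_n$ so that the conclusion of Proposition \ref{harmless} holds, for at most $n$ kicks, at every stable state. Varying $m_n$ as in Lemma \ref{geom}(ii), we see from Lemma \ref{hirsch} that for $\bM_n$-almost every $\bz$ each $\Gamma^\iota(\bz)$ lies in some domain $\dD^{\kappa(\iota,\bz)}$. The map $\kappa(\cdot,\bz)$ is locally constant in $\bz$, and it is the identity outside $\nN$.

We repeat Steps 1 and 2 with a compact subset of $\nN$ of almost full measure on which this map is defined. Suppose that $v$ is trapped at $\phi^\iota$ before a cluster. If the shape is not in $\nN$, then $v$ is trapped at $\phi^\iota$ afterwards. If the shape is $\bz\in\nN$, then by \eqref{close} it is trapped at $\phi^{\kappa(\iota,\bz)}$ afterwards. By Lemma \ref{poisson}, the resulting jump process converges to the Markov chain with rates $q_{\iota\kappa}$.

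For fixed $t>0$, with probability tending to $1$, no large jump occurs in the $T_\e$ time units before $t/h_\e^n$. By Lemma \ref{relax}, $v(t/h_\e^n)$ is then close to the current stable state, and $\|\Psi^\e(t/h_\e^n)\|\to0$ in probability by Proposition \ref{small}. This proves the convergence. Finally $\sum_{\kappa\neq\iota}q_{\iota\kappa}=\bM_n(\aA_n^\iota)$, which is positive exactly when $k^\iota=n$.\qed

\section{The exit exponent on large tori}\label{s5}

We prove Theorem \ref{arrh}. No constant in this section depends on $\ell$.

A nonconstant equilibrium $e$ is unstable, because some derivative $\pd_ie$ is a sign-changing eigenfunction with eigenvalue $0$. So (D.3) holds, and the stable states are $0$ and $1$. Negative kicks never lead out of $\dD$. By Lemma \ref{hirsch}, after a slight increase of its last mass, an element of $\aA_n$ satisfies $u^\bz\to1$. Hence $k$ is the least number of positive kicks for which $u^\bz\to1$.

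\subsection{The lower bounds}

Let $W(r)=-\int_0^rf$ and $\eE(u)=\int(\frac12|\nabla u|^2+W(u))\,dx$. Take $\bz\in\zZ_k$ with $u^\bz\to1$, and let $u_j$ be the solution which receives only the first $j$ kicks. We first show that each kick supplies a bounded amount of energy.

The difference $w=u_j-u_{j-1}$ is nonnegative and starts from $m_j\varrho_{y_j}$ at time $t_j$. By \eqref{f1}, $\tilde w=e^{-(K+1)(t-t_j)}w$ satisfies
\[
\pd_t\tilde w\le\Delta\tilde w-\tilde w-c\tilde w^p,\qquad t>t_j.
\]
We use a barrier of Keller-Osserman type \cite{Ke}. For small $\kappa>0$ the function $V(s)=\sinh(\kappa s)^{-2/(p-1)}$ satisfies $V''\le V+cV^p$ on $(0,\infty)$. Translate so that $y_j=0$, and let the profile be supported in $(-A_0,A_0)^d$. In each strip $A_0<x_i<\ell-A_0$, comparison gives
\[
\tilde w\le V(x_i-A_0)+V(\ell-A_0-x_i).
\]
Together with \eqref{flow}, this yields $w(t,x)\le Ce^{-c\,\mathrm{dist}(x,y_j)}$ for $t\in[t_j+1,t_j+2]$, whatever $m_j$ is. Duhamel's formula on this interval then gives
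\[
\|w(t_j+2)\|+\|\nabla w(t_j+2)\|\le C.
\]
Both $u_{j-1}(t_j+2)$ and $u_j(t_j+2)$ are bounded in $C^1$ by a constant. So $\eE$ varies by at most $C$ on the segment joining them.

We concatenate these $k$ segments with the orbits $u_j(t+2)$, $t_j\le t\le t_{j+1}$, where $t_{k+1}=\infty$. Along the orbits $\eE$ does not increase. The result is a continuous path of nonnegative functions from $0$ to $1$ on which $\eE\le Ck$.

If $I<0$, then $|I|\ell^d=\eE(1)\le Ck$.

If $I=0$, then $W\ge0$, and $W$ vanishes only at $0$ and $1$. We use the Modica-Mortola function $\Xi(r)=\int_0^{r\wedge1}\sqrt{2W}$, for which $\int|\nabla\Xi(u)|\le\eE(u)$. For some $u$ on the path, $\Xi(u)$ has mean value $\Xi(1)/2$. Since $W(r)+|\Xi(r)-\Xi(1)/2|\ge c$ for $r\ge0$, Poincar\'e's inequality gives
\[
c\ell^d\le\eE(u)+C\ell\int|\nabla\Xi(u)|\,dx\le C\ell k.
\]
This proves the lower bounds.

\subsection{The upper bounds}

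Fix $\delta\in(0,1-b)$. For $Q\subseteq\RR^d$, let $\sn(Q)$ be the least number of positive kicks on $\TT_\ell^d$ such that, at some time after the last kick, the periodic lift of the solution is at least $1-\delta$ on $Q$. Then $k\le\sn(\RR^d)$.

The function $\sn$ is monotone and translation invariant. It is also subadditive: we shift two configurations so that their observation times agree, and superpose them. By Lemma \ref{seed}, $\sn(Q)$ is at most $C$ times the number of unit cubes needed to cover $Q$ modulo $\ell\ZZ^d$.

We write $Q\leadsto Q'$ if the solution on $\RR^d$ with initial value $(1-\delta)\ind_Q$ is at least $1-\delta$ on $Q'$ at some time. By comparison, $Q\leadsto Q'$ implies $\sn(Q')\le\sn(Q)$.

Covering the torus gives $k\le C\ell^d$, which settles the case $I<0$. If $I>0$, there is $R$ such that the solution on $\RR^d$ with initial value $(1-\delta)\ind_{B_R}$ converges to $1$ locally uniformly \cite[Section 6]{AW}. So $B_R\leadsto[0,\ell]^d$ and $k\le C$.

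From now on $I=0$ and $d\ge2$, and we may assume that $\ell$ is large. Let $\Phi$ be the increasing solution of $\Phi''+f(\Phi)=0$ with $\Phi(-\infty)=0$, $\Phi(0)=b$ and $\Phi(\infty)=1$. It converges exponentially at both ends, with its first two derivatives. We use subsolutions of Fife-McLeod type \cite{FM}. The next lemma fixes $\delta$, and is proved in Appendix \ref{a3}.

\begin{lem}\label{fm}
There are $\delta\in(0,1-b)$ and $\beta,\kappa,A,C_1>0$ with the following property. Let $T,\eta>0$ with $\eta(1+T)\le\delta/4$. Then there is a function $\xi:[0,T]\to[0,1]$ such that, for any function $\sd(t,x)$,
\[
\underline u=\Phi(\sd-\xi(t))-\delta e^{-\beta t}-\eta
\]
is a subsolution wherever $\sd$ is smooth and
\begin{equation}\label{err}
C_1e^{-\kappa|\sd|}\big[(\pd_t\sd-\Delta\sd)_++\big|1-|\nabla\sd|^2\big|\big]\le\eta.
\end{equation}
Moreover $\underline u(0)\le(1-\delta)\ind\{\sd(0)>-A\}$, and $\underline u\ge1-\delta/2$ wherever $t\ge A$ and $\sd\ge A$.
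\end{lem}

\paragraph{Step 1: A grid fills space.} For a constant $A_1$ let
\[
\gG_R=\{x:\mathrm{dist}(x_i,R\ZZ)\le A_1\ln R\text{ for some }i\}.
\]
We claim that, if $A_1$ and $R$ are large, the solution $u$ started from $(1-\delta)\ind_{\gG_R}$ is at least $1-\delta/2$ everywhere at a time $T\le CR^2$.

Put $w=A_1\ln R-A$. Take a time-independent smooth $\sd$ which equals $w-|x_i|$ for $|x_i|\ge1$ and is at least $w-1$ for $|x_i|\le1$, with derivatives bounded independently of $R$. For large $A_1$, condition \eqref{err} holds with $\eta=R^{-4}$, and $\Phi(w-2)\ge1-R^{-4}$. Lemma \ref{fm} and its translates show that
\[
u\ge1-\delta e^{-\beta t}-2R^{-4}\quad\text{for }t\le R^3
\]
on all hyperplanes $\{x_i\in R\ZZ\}$.

Now consider a cell of the grid, with centre $x_0$. Apply Lemma \ref{fm} with $\eta=2R^{-4}$ and
\[
\sd=|x-x_0|-dR-A+\frac t{dR}.
\]
In the cell, $|\nabla\sd|=1$ and $\pd_t\sd-\Delta\sd=\frac1{dR}-\frac{d-1}{|x-x_0|}\le0$. The convex corner at $x_0$ is admissible for a subsolution. We have $\underline u(0)\le0$, and $\underline u\le u$ on the boundary of the cell. At time $T=dR(dR+2A)$ we have $\sd\ge A$. This proves the claim.

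\paragraph{Step 2: Large cubes cost less than their volume.} Let $Q$ be a cube of large side $a$, let $Q'$ be the concentric cube of side $3a$, and put $R=a^{1/3}$. Compare the solutions started from $(1-\delta)\ind_{\gG_R}$ and from $(1-\delta)\ind_{\gG_R\cap Q'}$, at the time $T\le Ca^{2/3}$ of Step 1. Their difference is at most $e^{KT}e^{T\Delta}\ind_{\RR^d\setminus Q'}$. On $Q$ this is at most $C\exp(Ca^{2/3}-ca^{4/3})\le\delta/2$. Hence $\gG_R\cap Q'\leadsto Q$, and
\begin{equation}\label{cube}
\sn(Q)\le Ca^d\,\frac{\ln R}R\le Ca^{d-1/4}.
\end{equation}
For other situations in which fragmenting the initial datum favours invasion, see \cite{ADHR}.

\paragraph{Step 3: Doubling a slab.} Write $x=(x',x_d)$ and $\Sigma_w=\{|x_d|\le w\}$. We claim that there is $w_0$ such that
\begin{equation}\label{double}
\sn(\Sigma_{2w+2A})\le\sn(\Sigma_{w+2A})+C\ell^{d-1}/w\qquad\text{for }w_0\le w\le\ell^{1/32}.
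\end{equation}
The idea is to place sparse high bumps on the slab, which are cheap by \eqref{cube}, and to let them spread.

Put $a=w^8$ and $R=a^3$. Fix a nonzero smooth $\omega:\RR^{d-1}\to[0,1]$ supported in the unit cube. Let
\[
\lambda_0=R\Big(\frac{a\int\omega}{4w}\Big)^{1/(d-1)}.
\]
For large $w$ we have $2R\le\lambda_0\le Ra=w^{32}\le\ell$. So we can choose $\lambda\in[\lambda_0/2,\lambda_0]$ with $\ell/\lambda\in\ZZ$. Let $\psi(t,x')$ solve the heat equation with initial value
\[
\psi(0,x')=a\sum_{j\in\ZZ^{d-1}}\omega\big((x'-\lambda j)/R\big).
\]
Its mean value lies in $[4w,Cw]$, and $|D^i\psi|\le CaR^{-i}$ for $i\le3$. At a time $T=C\lambda^2$, the $\lambda$-periodic heat kernel is at least $3/4$ of its mean. Hence $\psi(T)\ge3w$.

Put $s=w+\psi-x_d$ and $\sigma=(1+|\nabla\psi|^2)^{-1/2}\in[\frac12,1]$. Define $\sd=s\sigma$ for $x_d\ge1$ and $\sd=w+x_d$ for $x_d\le-1$. In between, interpolate with a fixed smooth cut-off in $x_d$.

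For $x_d\le-1$ the left side of \eqref{err} vanishes. For $|x_d|\le1$ we have $\sd\ge w/2-1$, so it is at most $Cw^Ce^{-\kappa w/2}$. For $x_d\ge1$ we use $|\sigma\nabla s|=1$ and the heat equation for $\psi$ to obtain
\begin{align*}
|\nabla\sd|^2-1&=2s\sigma\nabla\psi\cdot\nabla\sigma+s^2|\nabla\sigma|^2,\\
\pd_t\sd-\Delta\sd&=s(\pd_t\sigma-\Delta\sigma)-2\nabla\psi\cdot\nabla\sigma.
\end{align*}
Here $|\nabla\sigma|\le Ca^2R^{-3}$ and $|\pd_t\sigma|+|\Delta\sigma|\le Ca^2R^{-4}$. So both expressions are bounded by $C(1+s^2)a^3R^{-4}$. Thus \eqref{err} holds everywhere with $\eta=Ca^3R^{-4}$. Since $\lambda\le Ra$, we have $\eta(1+T)\le Ca^5R^{-2}=C/a$, and Lemma \ref{fm} applies for large $w$. It gives
\[
\{-w-A\le x_d\le w+2A+\psi(0,x')\}\ \leadsto\ \{-w+A\le x_d\le4w-2A\}.
\]
For $w\ge7A$, the set on the right contains a translate of $\Sigma_{2w+2A}$. Modulo $\ell\ZZ^d$, the set on the left is covered by $\Sigma_{w+2A}$ and $(\ell/\lambda)^{d-1}$ boxes of base side $R$ and height $a$. Each box is covered by $C(R/a)^{d-1}$ cubes of side $a$. We have $a(R/\lambda)^{d-1}\le Cw$ by the bound on the mean of $\psi$. So by \eqref{cube} the boxes together cost at most
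\[
C\ell^{d-1}(R/\lambda)^{d-1}a^{3/4}\le C\ell^{d-1}wa^{-1/4}=C\ell^{d-1}/w.
\]
This proves \eqref{double}.

\paragraph{Step 4: Conclusion.} Covering by unit cubes gives $\sn(\Sigma_{w_0+2A})\le C\ell^{d-1}$. The increments in \eqref{double} are summable along $w=2^jw_0$. Therefore $\sn(\Sigma_w)\le C\ell^{d-1}$ for $w=\ell^{1/32}$, and the same holds in every coordinate direction. For large $\ell$, these $d$ slabs cover $\gG_\ell$ modulo $\ell\ZZ^d$. By Step 1, $\gG_\ell\leadsto\RR^d$. Hence $k\le\sn(\RR^d)\le C\ell^{d-1}$, and Theorem \ref{arrh} is proved.\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{path}: the pathwise equation}\label{a1}

Uniqueness, (a) and (b) follow from \eqref{kato}, \eqref{f1} and Gronwall's lemma.

A kick can be removed from \eqref{v} by subtracting $m_ig_{t-t_i}(\cdot,y_i)$ from $v$ and adding it to $\Psi$. By \eqref{kernel} this function belongs to $L^p$ and depends continuously on the kick. For $t>t_i$ it is also jointly continuous with values in $L^1$. So we may assume that there are no kicks.

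For bounded $v_0$ and $\Psi$ there is a locally bounded global solution, by Picard iteration and the maximum principle. For two such solutions, \eqref{kato}, \eqref{f1} and \eqref{f2} give
\begin{multline*}
\|v(t)-v'(t)\|+c\int_0^t\!\!\int|v-v'|^p\le\|v_0-v_0'\|+K\int_0^t\|v-v'\|\\
+C\int_0^t\!\!\int|\Psi-\Psi'|\,(1+|v'|+|\Psi|+|\Psi'|)^{p-1}.
\end{multline*}
The choice $(v_0',\Psi',v')=0$ bounds $v$ in $L^p$ in terms of $\|v_0\|$ and the $L^p$ norm of $\Psi$. H\"older's inequality and Gronwall's lemma then show that $(v_0,\Psi)\mapsto v$ is uniformly continuous on bounded subsets of $L^1\times L^p$, with values in $C([0,t];L^1)\cap L^p$. So this map extends to all data. By \eqref{f2}, $f(v+\Psi)$ converges in $L^1$ along approximating sequences, so the extension solves \eqref{v}. This gives existence and (c).\qed

\subsection{Proof of Lemma \ref{hirsch}: ordered sets outside the domains of attraction}\label{a2}

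The set of equilibria is compact, and stable equilibria are isolated. A limit of stable equilibria is not unstable, so it is stable by (D.3). Hence there are finitely many stable equilibria, and the set $\mathcal U$ of unstable ones is compact.

Let $e_1>0$ be the principal eigenfunction of $\Delta$. By compactness and Hopf's lemma, the principal eigenvalues at $e\in\mathcal U$ are at least some $2\lambda>0$, and the normalized eigenfunctions satisfy $ce_1\le\psi_e\le Ce_1$.

Let $w<w'$ lie outside $\bigcup_\kappa\dD^\kappa$. Both orbits approach $\mathcal U$. Put
\[
D(t)=\int(S_tw'-S_tw)\,e_1\,dx>0.
\]
Fix $T$ with $e^{\lambda T}c/C\ge2$. By compactness there is $c_1>0$, independent of $w$ and $w'$, with the following property. If $t$ is large and $D(t)\le c_1$, then on $[t,t+T]$ both orbits stay so close to one $e\in\mathcal U$ that $\int(S_sw'-S_sw)\psi_e\,dx$ grows in $s$ at rate at least $\lambda$. In that case $D(t+T)\ge2D(t)$.

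For $t\ge1$ we always have $D(t+s)\ge e^{-Cs}D(t)$. Together, these two facts give $\liminf_{t\to\infty}D(t)\ge c_2$, where $c_2>0$ does not depend on $w$ and $w'$. For a chain $w_1<\dots<w_j$ we add these bounds over consecutive pairs. By \eqref{flow} we obtain $(j-1)c_2\le C$.\qed

\subsection{Proof of Lemma \ref{fm}: the subsolutions}\label{a3}

Choose $\beta,\delta_0>0$ such that $f'\le-\beta$ within distance $2\delta_0$ of $0$ and $1$. Let $c_0>0$ be the minimum of $\Phi'$ on $\{\delta_0\le\Phi\le1-\delta_0\}$. Put
\[
\zeta(t)=\delta e^{-\beta t}+\eta,\qquad \xi(t)=\frac{K+\beta}{c_0}\int_0^t\zeta(s)\,ds.
\]
If $\delta$ is small, then $\zeta\le\delta_0$ and $\xi\le1$ on $[0,T]$. With $\Phi$ and its derivatives evaluated at $\sd-\xi$, we have
\[
\pd_t\underline u-\Delta\underline u-f(\underline u)=\Phi'(\pd_t\sd-\Delta\sd)+\Phi''(1-|\nabla\sd|^2)-\xi'\Phi'+\beta\zeta-\beta\eta+f(\Phi)-f(\Phi-\zeta).
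\]
Choose $\kappa$ and $C_1$ such that $\Phi'(r)+|\Phi''(r)|\le\beta C_1e^{-\kappa(|r|+1)}$. By \eqref{err}, the first two terms add up to at most $\beta\eta$.

Where $\Phi\notin[\delta_0,1-\delta_0]$, we have $f(\Phi)-f(\Phi-\zeta)\le-\beta\zeta$. Elsewhere $f(\Phi)-f(\Phi-\zeta)\le K\zeta$ and $\xi'\Phi'\ge(K+\beta)\zeta$. In both cases the whole expression is nonpositive.

The last two assertions hold if $A$ is so large that $\Phi(-A)\le\delta$, $\Phi(A-1)\ge1-\delta/8$ and $e^{-\beta A}\le1/8$.\qed

\begin{thebibliography}{99}\small
\bibitem{ADHR} M. Alfaro, Y. Du, F. Hamel, L. Roques. Thresholds, fragmentation and symmetrization in parabolic equations. arXiv:2607.04807.
\bibitem{AW} D. G. Aronson, H. F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30 (1978).
\bibitem{BG} N. Berglund, B. Gentz. Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond. \emph{Electron. J. Probab.} 18 (2013).
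\bibitem{BF} H. Brezis, A. Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.} 62 (1983).
\bibitem{BPT} H. Brezis, L. A. Peletier, D. Terman. A very singular solution of the heat equation with absorption. \emph{Arch. Rational Mech. Anal.} 95 (1986).
\bibitem{BD} M. Brooks, G. Di Ges\`u. Eyring-Kramers asymptotics for infinite-dimensional stochastic gradient systems. arXiv:2606.16083.
\bibitem{BHR} Z. Brze\'zniak, E. Hausenblas, P. Razafimandimby. Stochastic reaction-diffusion equations driven by jump processes. \emph{Potential Anal.} 49 (2018).
\bibitem{Ch} C. Chong. Stochastic PDEs with heavy-tailed noise. \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{DHI} A. Debussche, M. H\"ogele, P. Imkeller. \emph{The Dynamics of Nonlinear Reaction-Diffusion Equations with Small L\'evy Noise.} Lecture Notes in Math. 2085, Springer, 2013.
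\bibitem{FJL} W. G. Faris, G. Jona-Lasinio. Large fluctuations for a nonlinear heat equation with noise. \emph{J. Phys. A} 15 (1982).
\bibitem{FM} P. C. Fife, J. B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Rational Mech. Anal.} 65 (1977).
\bibitem{FW} M. I. Freidlin, A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems.} 2nd ed., Springer, 1998.
\bibitem{Hi} M. W. Hirsch. Stability and convergence in strongly monotone dynamical systems. \emph{J. Reine Angew. Math.} 383 (1988).
\bibitem{HJ} J. Hoffmann-J\o rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.} 52 (1974).
\bibitem{Ho} M. A. H\"ogele. The first exit problem of reaction-diffusion equations for small multiplicative L\'evy noise. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 16 (2019).
\bibitem{IP} P. Imkeller, I. Pavlyukevich. First exit times of SDEs driven by stable L\'evy processes. \emph{Stochastic Process. Appl.} 116 (2006).
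\bibitem{IPW} P. Imkeller, I. Pavlyukevich, T. Wetzel. First exit times for L\'evy-driven diffusions with exponentially light jumps. \emph{Ann. Probab.} 37 (2009).
\bibitem{Ke} J. B. Keller. On solutions of $\Delta u=f(u)$. \emph{Comm. Pure Appl. Math.} 10 (1957).
\bibitem{LN} C. Loewner, L. Nirenberg. Partial differential equations invariant under conformal or projective transformations. In \emph{Contributions to Analysis}, Academic Press, 1974.
\bibitem{MR} C. Marinelli, M. R\"ockner. On maximal inequalities for purely discontinuous martingales in infinite dimensions. \emph{S\'eminaire de Probabilit\'es XLVI}, Springer, 2014.
\bibitem{Pa} I. Pavlyukevich. First exit times of solutions of stochastic differential equations driven by multiplicative L\'evy noise with heavy tails. \emph{Stoch. Dyn.} 11 (2011).
\bibitem{Sm} H. L. Smith. \emph{Monotone Dynamical Systems.} Amer. Math. Soc., 1995.
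\bibitem{WR1} X. Wang, C.-H. Rhee. Large deviations and metastability analysis for heavy-tailed dynamical systems. arXiv:2307.03479.
\bibitem{WR2} X. Wang, C.-H. Rhee. First-exit time analysis for truncated heavy-tailed dynamical systems. arXiv:2602.07968.
\end{thebibliography}
\end{document}
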